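\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}_1}
\newcommand{\one}{\mathbf{1}}

\title[Excess cost in planar random matching]{Transport densities and the orders of the excess cost \\ in planar random matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60D05, 49Q22, 90C27}
\keywords{Random matching, Beckmann problem, Transport density}

\begin{document}

\begin{abstract}
We study the expected length of the optimal matching between two samples of size $n$ with different planar densities, minus $n$ times the $1$-Wasserstein distance of the densities. Xu asked which orders this excess cost can have and how they depend on the densities. We show that it always lies between $1$ and $\sqrt{n\log n}$, up to constants, and that every regular order in this range occurs. We bound it from both sides by regularized Beckmann problems. When the transport rays form a bi-Lipschitz chart and the transport density has a given profile near their ends, we compute its exact order.
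\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Euclidean bipartite matching problem for two samples with different laws. Let $f$ and $g$ be probability densities on a bounded open convex set $\Omega\subset\R^2$. Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be independent points with densities $f$ and $g$ respectively, and put
\[
M_n=\min_{\pi\in S_n}\sum_{i=1}^n|X_i-Y_{\pi(i)}|.
\]
The ratio $M_n/n$ converges to the $1$-Wasserstein distance $W$ between $f$ and $g$. We are interested in the \emph{excess cost}
\[
E_n=\E M_n-nW,
\]
which is $n$ times the bias of the empirical Wasserstein distance. We always assume that $f$ and $g$ are bounded above and away from zero, and that $f-g\in BV(\Omega)$.

For $f=g=1$ on the unit square, Ajtai, Koml\'os and Tusn\'ady \cite{AKT} proved that $E_n\asymp\sqrt{n\log n}$. Finer asymptotics for samples with a common law can be found in \cite{AST,AGGT}. Much less is known when $f\neq g$. An upper bound of order $\sqrt{n\log n}$ was given by Treleaven, Pavone and Frazzoli \cite{TPF}. The estimates in \cite{MNW,HSM} give $O(\sqrt n)$ for measures with separated supports, which is not our situation. Recently, Xu \cite{Xu} determined the excess cost for the \emph{squared} distance under regularity assumptions; it is then of order $\log n$. For the distance itself, he found a pair of smooth ordered product densities with $E_n=O(\log n)$. In \cite[Section 5.4]{Xu} he left open the problem of finding which orders occur and how they depend on the two distributions.

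We approach this problem through the minimal flow formulation of Beckmann,
\begin{equation}\label{eq:beck}
W=\min\bigg\{\int_\Omega|v|\,:\,-\operatorname{div}v=f-g\ \text{in }\Omega,\quad v\cdot\nu=0\ \text{on }\partial\Omega\bigg\}.
\end{equation}
The modulus $\sigma$ of the optimal flow is the \emph{transport density}. Sampling adds to this flow a random one, of size about $\tau_n=\sqrt{\log n/n}$. Where $\sigma$ is much larger than $\tau_n$, the component of the random flow along the transport rays costs nothing on average. So one expects the excess cost to be governed by the places where $\sigma$ degenerates.

Our main result answers the first part of Xu's question. Let $(b_n)$ be a positive sequence such that both $b_n$ and $b_n/\sqrt{n\log n}$ are eventually monotone; any product of powers of $n$, $\log n$ and $\log\log n$ is an example. Then there are distinct densities with $E_n\asymp b_n$ if and only if
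\[
c\le b_n\le C\sqrt{n\log n}
\]
for some positive constants (Theorem \ref{thm:all}). Moreover, each order $n^\beta(\log n)^{1-\beta}$ with $0<\beta<\frac12$ occurs for $C^1$ densities, and infinitely many of them occur for polynomial densities (Theorem \ref{thm:power}). To our knowledge, no order strictly between the two extremes was known to occur in this setting.

On the second part of the question we prove three results. First, for every pair we bound $E_n$ from below and from above by the values of \eqref{eq:beck} with $|v|$ replaced by $\max\{|v|,\tau\}$ and by $\sqrt{|v|^2+\tau^2}$ (Theorem \ref{thm:general}). This characterizes the pairs for which $E_n$ is smaller than $\sqrt n$ by a power of $n$. Second, suppose that the transport rays form a bi-Lipschitz chart, and that $\sigma$ behaves like $t\,a(t)$ at distance $t$ from their ends, with $a$ nondecreasing. Then (Theorem \ref{thm:profile})
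\begin{equation}\label{eq:K}
E_n\asymp K_n\log K_n,\qquad K_n=\inf\Big\{K\ge2\,:\,K\,a\Big(K\sqrt{\tfrac{\log K}{n}}\Big)\ge1\Big\}.
\end{equation}
Third, the dependence on $\sigma$ is not local. If $\sigma$ vanishes on a strip at the ends of the rays, then $E_n\asymp\sqrt{n\log n}$. If it vanishes on an open set surrounded by the flow, one can have $E_n=n^{1/5+o(1)}$ (Theorem \ref{thm:hole}). We do not obtain a single formula for the order that is valid for all pairs. Nor do we determine which orders occur for densities that are $C^\infty$ up to the boundary.

Bounding a matching cost by a flow that depends linearly on the samples is an established idea, see \cite{CLPS,AST,BL}. So is bounding it from below by adding random bumps to a dual potential \cite{AKT}. The additional ingredient here is a flow carried by cones that become thinner as $\sigma$ grows. It is what gives \eqref{eq:K} without logarithmic losses.

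Section \ref{sec:prelim} collects the duality formulas and the probabilistic tools. The bounds valid for all pairs are proved in Section \ref{sec:general}, and the estimate along the transport rays in Section \ref{sec:cones}. In Section \ref{sec:exact} we deduce \eqref{eq:K}. Section \ref{sec:appl} contains the applications to the possible orders.

\section{Preliminaries}\label{sec:prelim}

We call $(f,g)$ \emph{admissible} if $f,g$ are probability densities on $\Omega$ with $0<\lambda\le f,g\le\Lambda$ and $\rho:=f-g\in BV(\Omega)$. Extended by zero, $\rho$ belongs to $BV(\R^2)$. All pairs below are admissible, and $n\ge3$. Positive constants $c,C$, and those implicit in $\asymp$, may depend on $\Omega$ and on the pair but never on $n$. We write $Q=[0,1]^2$ and $\tau_n=\sqrt{\log n/n}$.

\subsection{Duality and the transport density}

Let $\Lip$ be the set of $1$-Lipschitz functions on $\overline\Omega$. Put
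\[
L(\psi)=\sum_{i=1}^n\big(\psi(X_i)-\psi(Y_i)\big),\qquad \xi(\psi)=L(\psi)-\E L(\psi),\qquad D(\psi)=W-\int_\Omega\psi\rho .
\]
By Kantorovich--Rubinstein duality, $M_n=\sup_{\Lip}L$ and $\min_{\Lip}D=0$. The minimizers of $D$ are the \emph{Kantorovich potentials}. In particular,
\begin{equation}\label{eq:dual}
E_n=\E\sup_{\psi\in\Lip}\{\xi(\psi)-nD(\psi)\}.
\end{equation}

Let $\mathcal V$ be the set of $v\in L^1(\Omega,\R^2)$ such that $\int v\cdot\nabla\phi=\int\phi\rho$ for all Lipschitz $\phi$. Since $f$ and $g$ are densities, $\int|v|$ has a unique minimizer in $\mathcal V$, and the minimum is $W$. The minimizer equals $\sigma\nabla\psi_0$, where $\sigma\ge0$, $\psi_0$ is any Kantorovich potential, and $|\nabla\psi_0|=1$ a.e.\ on $\{\sigma>0\}$; see \cite{FM} and \cite[Chapter 4]{San}. Conversely, a field in $\mathcal V$ of this form with $\psi_0\in\Lip$ is the minimizer, and $\psi_0$ is then a Kantorovich potential. It follows that
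\begin{equation}\label{eq:D}
D(\psi)=\int_\Omega\sigma\,(1-\nabla\psi_0\cdot\nabla\psi).
\end{equation}

\subsection{Probabilistic tools}

We use two classical results. The theorem of \cite{AKT} and the triangle inequality give, for $N\ge2$ independent uniform points $U_i$ in $Q$,
\begin{equation}\label{eq:akt}
\E\sup_{\phi\text{ 1-Lipschitz}}\ \sum_{i=1}^N\Big(\phi(U_i)-\int_Q\phi\Big)\ge c\sqrt{N\log N}.
\end{equation}
Rosenthal's inequality \cite{Ros} gives, for i.i.d.\ real variables $T_i$ and $q\ge2$,
\begin{equation}\label{eq:ros}
\E\Big|\sum_{i=1}^n(T_i-\E T_i)\Big|^q\le C_q\big((n\E T_1^2)^{q/2}+n\E|T_1|^q\big).
\end{equation}

\begin{lemma}\label{lem:moment}
Suppose that $|\eta|\le1$ and $n\inf_{t\in\R}\int_\Omega(\eta-t)^2\ge s\ge s_0>0$. Then $\E|\xi(\eta)|\ge c\sqrt s$, with $c=c(\lambda,s_0)$.
\end{lemma}

\begin{proof}
We have $V:=\E\xi(\eta)^2\ge\lambda s$ and $\E\xi(\eta)^4\le3V^2+4V$. H\"older's inequality gives $\E|\xi(\eta)|\ge V/\sqrt{3V+4}$.
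\end{proof}

\begin{lemma}\label{lem:perturb}
Let $\Phi_1,\dots,\Phi_J$ be sets of Lipschitz functions. Suppose that $\psi+\sum_j\pm\phi_j\in\Lip$ for all $\phi_j\in\Phi_j$ and all choices of signs. Then
\[
E_n\ge\frac12\sum_{j=1}^J\E\sup_{\phi\in\Phi_j}|\xi(\phi)|-nD(\psi).
\]
\end{lemma}

\begin{proof}
We have $M_n\ge L(\psi)+\sum_j\sup_{\Phi_j}|L|$ and $\E L(\psi)=nW-nD(\psi)$. By Jensen's inequality, $\E\sup_{\Phi_j}|\xi|\le2\,\E\sup_{\Phi_j}|L|$.
\end{proof}

\begin{lemma}\label{lem:slack}
There is a constant $m_0$ with the following property. Let $\psi\in\Lip$ satisfy $|\nabla\psi|\le1-\varepsilon$ a.e.\ on $J$ disjoint squares of side $h$ contained in $\Omega$, where $nh^2\ge m_0$. Then
\[
E_n\ge c\,\varepsilon Jh^2\sqrt{n\log(nh^2)}-nD(\psi).
\]
\end{lemma}

\begin{proof}
Let $R$ be one of the squares, and let $\Phi$ be the set of $2$-Lipschitz functions vanishing off $R$. They are bounded by $h$. By Lemma \ref{lem:perturb}, applied to the sets $\frac\varepsilon2\Phi$, it suffices to prove that $\E\sup_\Phi|\xi|\ge ch^2\sqrt{n\log(nh^2)}$.

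Let $R'$ be the concentric square of side $h/2$. Every $1$-Lipschitz function on $R'$ which vanishes at the centre extends to an element of $\Phi$. Write $f=pu+(1-p)f'$, where $u$ is the uniform density on $R'$, $p=\lambda h^2/4$, and $f'$ is a probability density. We may assume that $X_i$ is drawn from $u$ for $i$ in a random set $I$, of cardinality $N\sim\mathrm{Bin}(n,p)$, and from $f'$ otherwise. Given $I$ and $(X_i)_{i\in I}$, the conditional mean of $\xi(\phi)$ is
\[
\sum_{i\in I}\Big(\phi(X_i)-\int\phi u\Big)+(N-np)\int\phi\,(u-f').
\]
By Jensen's inequality and \eqref{eq:akt},
\[
\E\sup_\Phi|\xi|\ge ch\,\E\big[\one_{\{N\ge2\}}\sqrt{N\log N}\,\big]-2h\sqrt{np}.
\]
For large $np$ we have $N\ge np/2$ with probability at least $\frac12$, and the claim follows.
\end{proof}

\section{Comparison with regularized Beckmann problems}\label{sec:general}

In this section nothing is assumed about the transport rays. We begin with a universal lower bound.

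\begin{proposition}\label{prop:one}
For every admissible pair, $E_n\ge c$.
\end{proposition}

\begin{proof}
Take a Kantorovich potential $\psi_0$ which is not constant on $\Omega$; this is automatic if $f\ne g$. Extend it to a $1$-Lipschitz function on $\R^2$. There is a one-parameter group $R_t$ of translations or rotations whose generator $b$ makes $\eta=b\cdot\nabla\psi_0$ not a.e.\ constant on $\Omega$. Indeed, translations suffice unless $\nabla\psi_0$ is a nonzero constant, and in that case a rotation works.

Put $\psi_t=\psi_0\circ R_t\in\Lip$. Then $\psi_t-\psi_0=\int_0^t\eta\circ R_s\,ds$ almost everywhere. Hence the functions $(\psi_t-\psi_0)/t$ are uniformly bounded on $\Omega$ and converge to $\eta$ in $L^2(\Omega)$ as $t\to0$. Moreover,
\[
\frac{d}{dt}D(\psi_t)=-\int_{\R^2}\eta\,(\rho\circ R_{-t}).
\]
The right side is Lipschitz in $t\in[-1,1]$, because $\rho\in BV(\R^2)$ has compact support. Since $D(\psi_t)\ge0=D(\psi_0)$, we get $D(\psi_t)\le Ct^2$. Now use only $\psi_0$ and $\psi_t$ in \eqref{eq:dual}. For small $t>0$, Lemma \ref{lem:moment} gives
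\[
E_n\ge\E\big[\xi(\psi_t-\psi_0)_+\big]-nD(\psi_t)\ge ct\sqrt n-Cnt^2 .
\]
Take $t=\delta/\sqrt n$ with $\delta$ small.
\end{proof}

For $\tau>0$ we define two nonnegative, nondecreasing functions:
\[
\mathcal B(\tau)=\inf_{v\in\mathcal V}\int_\Omega\max\{|v|,\tau\}-W,\qquad
\mathcal A(\tau)=\inf_{v\in\mathcal V}\int_\Omega\sqrt{|v|^2+\tau^2}-W .
\]

\begin{theorem}\label{thm:general}
For every admissible pair,
\begin{equation}\label{eq:sandwich}
c\big(1+n\,\mathcal B(c/\sqrt n)\big)\le E_n\le Cn\,\mathcal A(C\tau_n).
\end{equation}
In particular,
\begin{equation}\label{eq:range}
c\le E_n\le C\log n\int_\Omega\frac{1}{\sigma+\tau_n}\le C\sqrt{n\log n}.
\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1. The upper bound.} Integrating along the segments from $z$ to the points of $\Omega$, as in \cite[Lemma 7.16]{GT}, we have for Lipschitz $\psi$
\[
\psi(z)-\frac1{|\Omega|}\int_\Omega\psi=\int_\Omega k(z,p)\cdot\nabla\psi(p)\,dp,\qquad |k(z,p)|\le\frac C{|z-p|}.
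\]
Put $w(p)=\xi(k(\cdot,p))$. Since $\xi$ vanishes on constants, $L(\psi)=\int(nv+w)\cdot\nabla\psi$ for every $v\in\mathcal V$. Therefore $M_n\le\int|nv+w|$.

Split $k$ according to whether $|z-p|\le1/n$ or not, and let $w=w'+w''$ be the resulting decomposition. At every $p$ we have $\E|w'|\le C$, $\E w''=0$ and $\E|w''|^2\le Cn\log n$. Thus
\[
\E|nv+w|\le\sqrt{n^2|v|^2+Cn\log n}+C,
\]
and so $E_n\le n\mathcal A(C\tau_n)+C$. By Jensen's inequality, $\mathcal A(\tau)\ge\sqrt{W^2+|\Omega|^2\tau^2}-W$, so the additive constant can be absorbed. The upper bounds in \eqref{eq:range} follow by taking $v=\sigma\nabla\psi_0$, since $\sqrt{\sigma^2+\tau^2}-\sigma\le\tau^2/(\sigma+\tau)$.

{\bf Step 2. The dual of $\mathcal B$.} The convex conjugate of $v\mapsto\max\{|v|,\tau\}$ equals $\tau(|p|-1)$ for $|p|\le1$, and $+\infty$ otherwise. The integral functional in $\mathcal B$ is continuous on $L^1$. The annihilator of $\mathcal V-\mathcal V$ in $L^\infty$ consists of the gradients of Lipschitz functions. So Fenchel--Rockafellar duality gives
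\begin{equation}\label{eq:Bdual}
\mathcal B(\tau)=\sup_{\psi\in\Lip}\Big\{\tau\int_\Omega(1-|\nabla\psi|)-D(\psi)\Big\}.
\end{equation}

{\bf Step 3. The lower bound.} Take $\psi\in\Lip$ and extend it to a $1$-Lipschitz function on $\R^2$. Let $r=n^{-1/2}$, and let $\psi^r(p)$ be the average of $\psi$ over $B(p,2r)$. For $e\in\R^2$,
\[
\int\big(\psi(p+e)+\psi(p-e)-2\psi(p)\big)\rho(p)\,dp=\int\big(\psi(p+e)-\psi(p)\big)\big(\rho(p)-\rho(p+e)\big)\,dp .
\]
The right side is at most $C|e|^2$ in absolute value. Hence $D(\psi^r)\le D(\psi)+C/n$.

Let $R_j$ be those squares of a grid of mesh $r$ which lie in $\Omega$. They cover $\Omega$ up to a set of area $Cr$. On $R_j$ we have
\[
1-|\nabla\psi^r|\ge\varepsilon_j:=\frac1{4\pi r^2}\int_{R_j}(1-|\nabla\psi|).
\]
So Lemma \ref{lem:perturb} applies to $\psi^r$ and the single functions $\phi_j=\varepsilon_j\operatorname{dist}(\cdot,\R^2\setminus R_j)$. By Lemma \ref{lem:moment}, $\E|\xi(\phi_j)|\ge c\,\varepsilon_jr$. Consequently,
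\[
E_n\ge c\sqrt n\int_\Omega(1-|\nabla\psi|)-nD(\psi)-C.
\]
By \eqref{eq:Bdual}, $n\mathcal B(c/\sqrt n)\le E_n+C$. Proposition \ref{prop:one} completes the proof.
\end{proof}

\begin{corollary}
One has $E_n=O(n^{1/2-\delta})$ for some $\delta>0$ if and only if $\mathcal B(\tau)=O(\tau^{1+\delta'})$ as $\tau\to0$ for some $\delta'>0$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq:sandwich} and the monotonicity of $\mathcal B$. For sufficiency, note that $\sqrt{|v|^2+\tau^2}\le\max\{|v|,t\}+\tau^2/t$ for all $t>0$. Taking $t=\tau^{2/(2+\delta')}$ gives $\mathcal A(\tau)\le C\tau^{2(1+\delta')/(2+\delta')}$, and this exponent is larger than $1$.
\end{proof}

\section{An estimate along the transport rays}\label{sec:cones}

The flow used in Section \ref{sec:general} ignores the direction of the transport. We now construct one that follows it. Let $\mathcal F$ be the set of Lipschitz functions $\phi$ on $Q$ such that
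\[
|\nabla\phi|^2\le\partial_x\phi\quad\text{a.e.}
\]
For example, $\phi=\frac12(\psi+x)$ belongs to $\mathcal F$ whenever $\psi$ is $1$-Lipschitz. Every $\phi\in\mathcal F$ satisfies $0\le\partial_x\phi\le1$ and $|\nabla\phi|\le1$. We denote by $\bar\phi$ its mean over $[\frac14,\frac34]\times[0,1]$.

In this section, $Z_1,\dots,Z_n$ are i.i.d.\ points in the plane whose law has density at most $\Lambda$ on $Q$, with $\Lambda\ge1$. For a function $u$ on $Q$, extended by zero, we put $\zeta(u)=\sum_i(u(Z_i)-\E u(Z_i))$. The constants depend only on $\Lambda$ and on the exponent $q$ below.

\begin{proposition}\label{prop:cone}
Let $0<\ell\le h\le\frac18$ and $q\ge4$. Let $\theta:[0,1]\to(0,1]$ be nonincreasing, with $\theta(x+\ell)\ge\theta(x)/2$ for $x\le1-\ell$. Let $\gamma$ be a bounded measurable function on $[h,\frac34]$ with $\gamma\ge60\Lambda n\ell$. Put
\[
\gamma_*=\inf_{[1/4,3/4]}\gamma,\qquad V(x)=n\log(2+x/\ell),\qquad H=(V/\theta)^{q/2}+n\theta^{1-q}\ell^{2-q}.
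\]
Then
\begin{multline}\label{eq:cone}
\E\sup_{\phi\in\mathcal F}\bigg\{\big|\zeta\big(\one_{\{x\le1/2\}}(\phi-\bar\phi)\big)\big|-\int_{[h,3/4]\times[0,1]}\gamma(x)\,\partial_x\phi\bigg\}\\
\le C\bigg[nh\ell+\int_0^h\sqrt{V/\theta}\,dx+\int_h^{3/4}\Big(n\ell\theta^2+\frac{V\theta}\gamma+\frac H{\gamma^{q-1}}\Big)dx+\frac n{\gamma_*}\bigg].
\end{multline}
\end{proposition}

\begin{proof}
Extend $\phi$ by reflection to $Q^*=[0,1]\times[-1,2]$, and write $S=\partial_x\phi$. The integral subtracted in \eqref{eq:cone} equals $\frac13\int\gamma S$, taken over $[h,\frac34]\times[-1,2]$. We shall use it to absorb five terms, each with the weight $\gamma/15$. Below, $z=(x,y)\in Q$ with $x\le\frac12$, and $p=(x',y')\in Q^*$. All functions of $z$ are set equal to zero for $x>\frac12$.

{\bf Step 1. Vertical averaging.} Since $|\partial_y\phi|\le\sqrt S$, integration along segments gives
\begin{equation}\label{eq:twopoint}
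\phi(x_2,y_2)-\phi(x_1,y_1)\ge-\frac{(y_2-y_1)^2}{4(x_2-x_1)}\qquad\text{for }x_1<x_2 .
\end{equation}
(This holds for almost every pair of points, and then for all pairs by continuity.) Let $\tilde\phi(z)$, $a_-(z)$ and $a_+(z)$ be the averages of $\phi(x,\cdot)$, $\phi(x-\ell,\cdot)$ and $\phi(x+\ell,\cdot)$ over the interval $[y-\ell\theta(x),y+\ell\theta(x)]$.

For $x\le2h$ we only use that $|\phi-\tilde\phi|\le\ell$. For $x>2h$, monotonicity in $x$ gives $a_-\le\tilde\phi\le a_+$. By \eqref{eq:twopoint}, $a_--\ell\theta^2/4\le\phi\le a_++\ell\theta^2/4$. Therefore
\[
|\phi-\tilde\phi|(z)\le\frac{\ell\theta(x)^2}4+\int k_0(z,p)S(p)\,dp,\qquad
k_0(z,p)=\frac{\one\{|x'-x|\le\ell,\ |y'-y|\le\ell\theta(x)\}}{2\ell\theta(x)} .
\]
Put $k_0=0$ for $x\le2h$. If $k_0(z,p)\ne0$, then $h\le x'\le\frac58$ and $\theta(x)\ge\theta(x')/2$. Hence
\begin{equation}\label{eq:k0}
\int k_0(z,p)^j\,dz\le2\ell\,(\ell\theta(x'))^{1-j}\qquad\text{for }j\ge1 .
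\end{equation}
Let $w_0(p)=\zeta(k_0(\cdot,p))$. If $|u|\le e$, then $|\zeta(u)|\le\zeta(e)+2n\E e(Z_1)$. Using this and \eqref{eq:k0} with $j=1$, we obtain
\begin{equation}\label{eq:step1}
|\zeta(\phi-\tilde\phi)|\le T+\int_{\{h\le x'\le3/4\}}\big(|w_0|+4\Lambda n\ell\big)S\,dp .
\end{equation}
Here $T$ does not depend on $\phi$, and $\E T\le Cnh\ell+Cn\ell\int_h^{3/4}\theta^2$.

{\bf Step 2. The cones.} For $x\le x'\le\frac34$, put $\omega(x,x')=\ell\theta(x)+\int_x^{x'}\theta$. Then
\[
\theta(x')\,(\ell+x'-x)\le\omega(x,x')\le1 .
\]
Let $U$ and $b$ be independent and uniform in $[-1,1]$ and $[\frac12,\frac34]$. Consider the random curve $x'\mapsto(x',y+U\omega(x,x'))$, for $x\le x'\le b$. The mean of $\phi$ at its starting point is $\tilde\phi(z)$. Let $\hat\phi(z)$ be the mean of $\phi$ at its endpoint. Integrating $\nabla\phi$ along the curve and averaging, we get
\[
\hat\phi(z)-\tilde\phi(z)=\int\big(k_1(z,p)\,\partial_x\phi(p)+k_2(z,p)\,\partial_y\phi(p)\big)\,dp,
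\]
where the kernels do not depend on $\phi$ and satisfy
\[
0\le k_1\le\frac{\one\{x<x'<\frac34,\ |y'-y|\le\omega(x,x')\}}{2\omega(x,x')},\qquad|k_2|\le\theta(x')\,k_1 .
\]
In particular, for $j\ge1$,
\[
\int k_1(z,p)^j\,dz\le\theta(x')^{1-j}\int_0^{x'}(\ell+t)^{1-j}\,dt .
\]
Put $w_i(p)=\zeta(k_i(\cdot,p))$ for $i=1,2$. The last bound, \eqref{eq:k0} and \eqref{eq:ros} give
\begin{equation}\label{eq:moments}
\E w_1^2\le CV/\theta,\qquad\E w_2^2\le CV\theta,\qquad\E|w_0|^q+\E|w_1|^q\le CH,
\end{equation}
with the right sides evaluated at $x'$. Moreover,
\begin{equation}\label{eq:step2}
|\zeta(\tilde\phi-\hat\phi)|\le\int_{\{x'\le3/4\}}\big(|w_1|S+|w_2|\sqrt S\big)\,dp .
\end{equation}

{\bf Step 3. The central rectangle.} Let $(x_2,y_2)$ be an independent uniform point of $[\frac14,\frac34]\times[0,1]$. Continue the curve vertically to $(b,y_2)$, and then horizontally to $(x_2,y_2)$. Since $b$ and $y_2$ have bounded densities, we get $\hat\phi(z)-\bar\phi=\int k_3(z,p)\cdot\nabla\phi(p)\,dp$. Here $|k_3|\le C$, and $k_3=0$ unless $\frac14\le x'\le\frac34$. Thus $w_3(p)=\zeta(k_3(\cdot,p))$ satisfies $\E|w_3|^2\le Cn$, and
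\begin{equation}\label{eq:step3}
|\zeta(\hat\phi-\bar\phi)|\le\int_{\{1/4\le x'\le3/4\}}|w_3|\sqrt S\,dp .
\end{equation}

{\bf Step 4. Conclusion.} Add \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}. For $x'<h$ the integrand is at most $|w_1|+|w_2|$, which has mean at most $C\sqrt{V/\theta}$. For $x'\ge h$ we use $0\le S\le1$ and $4\Lambda n\ell\le\gamma/15$, together with
\[
|w_i|S-\frac\gamma{15}S\le C\frac{|w_i|^q}{\gamma^{q-1}}\quad(i=0,1),\qquad
|w_i|\sqrt S-\frac\gamma{15}S\le C\frac{|w_i|^2}\gamma\quad(i=2,3).
\]
The resulting bound does not depend on $\phi$. Taking expectations and using \eqref{eq:moments} gives \eqref{eq:cone}.
\end{proof}

The map $\phi(x,y)\mapsto-\phi(1-x,y)$ preserves $\mathcal F$. So Proposition \ref{prop:cone} has a mirror image for the right half of $Q$.

\begin{corollary}\label{cor:linear}
Let $K\ge2$ and suppose that $h:=K\sqrt{\log K/n}\le\frac18$. Then, with $d(x)=\min\{x,1-x\}$,
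\[
\E\sup_{\phi\in\mathcal F}\bigg\{|\zeta(\phi-\bar\phi)|-\frac nK\int_{Q\cap\{d\ge h\}}d\,\partial_x\phi\bigg\}\le CK\log K .
\]
\end{corollary}

\begin{proof}
We apply Proposition \ref{prop:cone} and its mirror image with
\[
q=4,\qquad\gamma(x)=\frac{nx}{6K},\qquad\ell=\frac h{360\Lambda K},\qquad\theta(x)=\min\{1,(h/x)^{3/5}\}.
\]
The hypotheses hold. Since $x\le3d(x)$ on $[0,\frac34]$, each application uses at most half of the subtracted integral.

Put $P=\sqrt{n\log K}$. Then $hP=K\log K$, $n\ell\asymp P$ and $n\ell^{-2}\le CP^4$. At $x=th$ with $t\ge1$ we have
\[
\gamma\asymp Pt,\qquad V\le CP^2(1+\log t),\qquad H\le CP^4t^{9/5}.
\]
It follows that
\[
n\ell\theta^2+\frac{V\theta}\gamma+\frac H{\gamma^3}\le CPt^{-6/5},
\]
and the integral of this over $x\ge h$ is at most $ChP$. The first two terms on the right of \eqref{eq:cone} are also at most $ChP$. The last one is at most $CK$.
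\end{proof}

\section{The exact order of the excess cost}\label{sec:exact}

The following definition says that the horizontal segments of a chart follow the transport rays, and that $\sigma$ degenerates only along finitely many vertical lines of the chart. The rays need not be parallel.

\begin{definition}\label{def:profile}
Let $a:(0,\infty)\to[0,\infty)$ be nondecreasing and not identically zero. We say that $(f,g)$ has \emph{profile} $a$ if there are a Kantorovich potential $\psi_0$ with $|\nabla\psi_0|=1$ a.e., a bi-Lipschitz homeomorphism $\Theta:Q\to\overline\Omega$, and points $0=x_0<\dots<x_r=1$, such that the following holds with $d(x)=\min_j|x-x_j|$:

\noindent (1) On each strip $Q_j=[x_{j-1},x_j]\times[0,1]$ there is a sign $s_j$ with $\partial_x\Theta=s_j|\partial_x\Theta|\,(\nabla\psi_0)\circ\Theta$ a.e.

\noindent (2) $\sigma\circ\Theta\ge c\,d\,a(d)$ a.e.\ in $Q$.

\noindent (3) $\sigma\circ\Theta\le C\,d\,a(d)$ a.e.\ in a one-sided neighbourhood of at least one of the lines $x=x_j$.
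\end{definition}

\begin{theorem}\label{thm:profile}
Suppose that $(f,g)$ has profile $a$, and define $K_n$ by \eqref{eq:K}. Then $E_n\asymp K_n\log K_n$.
\end{theorem}

\begin{proof}
The function $K\mapsto Ka(K\sqrt{\log K/n})$ is nondecreasing and unbounded, so $K_n$ is finite.

{\bf Step 1. The upper bound.} Let $\psi\in\Lip$ and put $\phi=(\psi-\psi_0)\circ\Theta$. The function $S_\psi=1-\nabla\psi_0\cdot\nabla\psi$ satisfies $|\nabla\psi-\nabla\psi_0|^2\le2S_\psi$. By (1), we have $\partial_x\phi=-s_j|\partial_x\Theta|\,S_\psi\circ\Theta$ on $Q_j$. So, after an affine change of $x$ taking $Q_j$ to $Q$, the function $-cs_j\phi$ belongs to $\mathcal F$, with $c$ independent of $\psi$.

Let $K=2K_n$ and $h=K\sqrt{\log K/n}$. Then $a\ge1/K$ on $[h,\infty)$. By (2) and \eqref{eq:D},
\begin{equation}\label{eq:penalty}
nD(\psi)\ge\frac{cn}K\int_{Q\cap\{d\ge h\}}d\,|\partial_x\phi| .
\end{equation}
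In \eqref{eq:dual} we may replace $\xi(\psi)$ by $\xi(\psi-\psi_0)$, because $\E\xi(\psi_0)=0$. This is the difference of two expressions $\zeta(\phi)$, built from the points $\Theta^{-1}(X_i)$ and $\Theta^{-1}(Y_i)$. These points have bounded densities. Let $\bar\phi_j$ be the mean of $\phi$ over the central half of $Q_j$. Since $\zeta(\one_Q)=0$,
\begin{equation}\label{eq:split}
\zeta(\phi)=\sum_j\zeta\big(\one_{Q_j}(\phi-\bar\phi_j)\big)+\sum_j(\bar\phi_j-\bar\phi_1)\,\zeta(\one_{Q_j}).
\end{equation}
We allot one quarter of \eqref{eq:penalty} to each of the two sums, for each of the two samples.

For the first sum we use Corollary \ref{cor:linear} on each strip, with $K'=AK$ in place of $K$. If the constant $A$ is large, the integral subtracted there is dominated by the allotted part of \eqref{eq:penalty}. The contribution to $E_n$ is then at most $CK\log K$. The corollary does not apply when $K'\sqrt{\log K'/n}>\frac18$. But then $K\log K\ge c\sqrt{n\log n}$, and the required bound on $E_n$ follows from \eqref{eq:range}.

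The second sum is at most $T\int_Q|\partial_x\phi|$ in absolute value, where $T=\sum_j|\zeta(\one_{Q_j})|$ satisfies $\E T^2\le Cn$. Since $|\partial_x\phi|\le C$, its contribution to $E_n$ is at most
\[
C\,\E\int_Q\Big(T\one_{\{d<h\}}+\big(T-\tfrac{cn}Kd\big)_+\Big)\le C\,\E\Big(Th+\frac{KT^2}n\Big)\le CK\log K .
\]

{\bf Step 2. The lower bound.} By Proposition \ref{prop:one}, we may assume that $K_n$ exceeds a large constant. Now let $K=K_n/2$ and $h=K\sqrt{\log K/n}$, so that $a(h)<1/K$. Fix $t_0$ with $a(t_0)>0$. For $K\ge1/a(t_0)$ we have $h<t_0$.

For small $\delta\in(0,1)$, let $\Sigma\subset Q_j$ be the vertical strip of width $\delta h$ which is adjacent to the line in (3) and lies in the neighbourhood given there. Let $\chi$ be a Lipschitz function of $x$ with $\chi'=-s_j\one_\Sigma$, and put $F=\chi\circ\Theta^{-1}$. By (1), $\nabla F\cdot\nabla\psi_0\le-c$ and $|\nabla F|\le C$ on $\Theta(\Sigma)$, while $\nabla F=0$ elsewhere. So, for a small constant $\varepsilon$, the function $\psi=\psi_0+\varepsilon F$ belongs to $\Lip$ and satisfies $|\nabla\psi|\le1-c$ on $\Theta(\Sigma)$. By (3) and \eqref{eq:D},
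\[
nD(\psi)\le Cn\int_0^{\delta h}t\,a(t)\,dt\le C\delta^2\frac{nh^2}K=C\delta^2K\log K .
\]

Since $\Theta$ is bi-Lipschitz, $\Theta(\Sigma)$ contains at least $c/(\delta h)$ disjoint squares of side $c\delta h$. Once $K$ is large in terms of $\delta$, we have $n(c\delta h)^2\ge\max\{K,m_0\}$. Lemma \ref{lem:slack} then gives
\[
E_n\ge c\,\delta h\sqrt{n\log K}-C\delta^2K\log K=(c\delta-C\delta^2)\,K\log K .
\]
Here $c$ and $C$ do not depend on $\delta$, so it remains to fix $\delta$ small.
\end{proof}

\section{Applications to the possible orders}\label{sec:appl}

From now on $\Omega=(0,1)^2$. The first application is a classification of the analytic product pairs with a common second factor.

\begin{theorem}\label{thm:analytic}
Let $f=f_1(x)u(y)$ and $g=g_1(x)u(y)$. Here $f_1\ne g_1$ are positive real-analytic probability densities on $[0,1]$, and $u$ is a positive Lipschitz probability density. Let $k$ be the largest order of a zero of $F(x)=\int_0^x(f_1-g_1)$ in $[0,1]$. Then $E_n\asymp1$ if $k=1$, and
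\[
E_n\asymp n^{\frac{k-1}{2k}}(\log n)^{\frac{k+1}{2k}}\qquad\text{if }k\ge2 .
\]
\end{theorem}

\begin{proof}
Take $\psi_0=\psi_0(x)$ with $\psi_0'=-\operatorname{sgn}F$, and $\sigma=|F(x)|u(y)$. Then $\sigma\nabla\psi_0\in\mathcal V$. So the pair has profile $a(t)=t^{k-1}$, with $\Theta$ the identity and $x_j$ the zeros of $F$. If $k=1$, then $K_n=2$. If $k\ge2$, then $K_n^k\asymp(n/\log n)^{(k-1)/2}$. Apply Theorem \ref{thm:profile}.
\end{proof}

The remaining examples are built as follows. Let $\sigma\ge0$ vanish at $x=0$ and $x=1$, and suppose that $\partial_x\sigma\in BV(\Omega)$ and $|\partial_x\sigma|\le\frac12$. Then
\begin{equation}\label{eq:pair}
f=1+\partial_x\sigma,\qquad g=1
\end{equation}
is an admissible pair, with transport density $\sigma$ and Kantorovich potential $\psi_0=-x$. The following is our main result.

\begin{theorem}\label{thm:all}
Let $(b_n)$ be a positive sequence such that $b_n$ and $b_n/\sqrt{n\log n}$ are both eventually monotone. There is an admissible pair $f\neq g$ with $E_n\asymp b_n$ if and only if $c\le b_n\le C\sqrt{n\log n}$ for some positive constants $c,C$. In that case one can take $g=1$, and $f$ continuous on $Q$ and smooth in its interior.
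\end{theorem}

\begin{proof}
Necessity is \eqref{eq:range}. For sufficiency, note that $b_n\asymp1$ if $b_n$ is eventually nonincreasing. Likewise, $b_n\asymp\sqrt{n\log n}$ if the ratio is eventually nondecreasing. So, passing to an equivalent sequence, we may assume for all $n\ge3$ that $b_n\ge e$, that $b_n$ is nondecreasing, and that $b_n/\sqrt{n\log n}$ is nonincreasing. Define $k_n\ge e$ and $h_n$ by
\[
k_n\log k_n=b_n,\qquad h_n=k_n\sqrt{\log k_n/n}.
\]
Then $k_n$ is nondecreasing, and $\log k_n\le\log b_n\le2\log k_n$.

{\bf Step 1. There is $A\ge1$ such that $h_m\le Ah_n$ for $m\ge n$.} Put $R=b_m/b_n$. We have
\[
\frac{h_m^2}{h_n^2}\le2R^2\,\frac nm\,\frac{\log b_n}{\log b_m}.
\]
If $R^2\le m/n$, this is at most $2$. Otherwise $\log b_m\ge\log b_n+\frac12\log(m/n)$. Since $\log b_n\le C\log n$, it follows that $\log b_m/\log b_n\ge c\log m/\log n$. On the other hand, $R^2n/m\le\log m/\log n$ by assumption. The claim follows.

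{\bf Step 2. The densities.} Let $B=\max\{1,4h_3\}$, and let $\kappa\in C_c^\infty(1,2)$ be a probability density. With the convention $\sup\emptyset=0$, put
\[
a_0(t)=\sup\{1/k_m\,:\,h_m\le Bt\},\qquad a(t)=\int_1^2a_0(st)\,\kappa(s)\,ds .
\]
The function $a$ is bounded, nondecreasing and smooth on $(0,\infty)$. It satisfies $a(\frac14)>0$ and $a_0(t)\le a(t)\le a_0(2t)$. Moreover,
\[
ta'(t)=-\int_1^2a_0(st)\,(s\kappa(s))'\,ds
\]
is a difference of two bounded monotone functions.

Take $\sigma=\varepsilon x(1-x)a(x)$ with $\varepsilon$ small. Then $\partial_x\sigma$ has bounded variation, extends continuously to $Q$, and is not identically zero. The pair \eqref{eq:pair} has profile $a$, with $\Theta$ the identity, $r=1$, and (3) satisfied at $x=0$.

{\bf Step 3. Computation of $K_n$.} Since $a(h_n)\ge1/k_n$, we have $K_n\le k_n$. Let $\delta=1/(4AB)$, and suppose that $2\le K\le\delta k_n$. Then $h=K\sqrt{\log K/n}\le\delta h_n$. If $h_m\le2Bh$, then $h_m\le h_n/(2A)$, and Step 1 forces $m>n$. Hence $a(h)\le a_0(2h)\le1/k_n$, and so $Ka(h)\le\delta<1$. This proves that $K_n\ge\max\{2,\delta k_n\}$. By Theorem \ref{thm:profile}, $E_n\asymp k_n\log k_n=b_n$.
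\end{proof}

If the transport density degenerates at a point instead of along a line, every intermediate exponent is reached by more regular densities.

\begin{theorem}\label{thm:power}
For every $\beta\in(0,\frac12)$ there is a positive probability density $f\in C^1(Q)$ such that, with $g=1$,
\[
E_n\asymp n^\beta(\log n)^{1-\beta}.
\]
If $\beta=\frac12-\frac1m$ for an integer $m\ge3$, then $f$ can be taken to be a polynomial.
\end{theorem}

\begin{proof}
Define $\alpha>1$ by $\beta=\frac12-\frac1{1+\alpha}$. In \eqref{eq:pair}, take $\sigma=\varepsilon x(1-x)(x^2+y^2)^{\alpha/2}\in C^2(Q)$ with $\varepsilon$ small.

On $\{\sigma\le t\}$, either $1-x\le Ct$ or $x\le C\min\{t^{1/(1+\alpha)},ty^{-\alpha}\}$. Since $\alpha>1$, this gives $|\{\sigma\le t\}|\le Ct^{1-2\beta}$ for all $t>0$. By \eqref{eq:range},
\[
E_n\le C\log n\int_0^\infty\frac{t^{1-2\beta}}{(t+\tau_n)^2}\,dt\le C\tau_n^{-2\beta}\log n=Cn^\beta(\log n)^{1-\beta}.
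\]

For the lower bound, let $h=\delta\tau_n^{1/(1+\alpha)}$ and $\psi=\min\{-x,\frac y2-h\}$. The function $\psi$ differs from $\psi_0$ only on the triangle $\{x+\frac y2<h\}$. There $|\nabla\psi|=\frac12$, and the triangle contains a square of side $h/2$. By \eqref{eq:D}, $D(\psi)\le Ch^{3+\alpha}$. For large $n$ we have $nh^2/4\ge\sqrt n$. So Lemma \ref{lem:slack} gives
\[
E_n\ge(c-C\delta^{1+\alpha})\,nh^2\tau_n .
\]
For fixed small $\delta$, this has the required order.

If $m=1+\alpha$ is odd, then $f$ is a polynomial. If $m=2k$ is even, use Theorem \ref{thm:analytic} with $F=\varepsilon x^k(1-x)$ and $g_1=u=1$.
\end{proof}

If the profile $a$ vanishes near $0$, then Theorem \ref{thm:profile} gives $E_n\asymp\sqrt{n\log n}$. In that case $\sigma$ vanishes on an open set. Our last result shows that this property alone does not decide the order. In particular, the order of $E_n$ is not determined by the order of $|\{\sigma\le t\}|$ as $t\to0$.

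\begin{theorem}\label{thm:hole}
Let $\chi\in C^\infty(Q;[0,1])$ be equal to $1$ outside $R=[\frac1{12},\frac16]\times[\frac13,\frac23]$ and vanish on a nonempty open set. Consider the smooth pair \eqref{eq:pair} with $\sigma=\varepsilon x(1-x)\chi$ and $\varepsilon$ small. Then, for every $\delta>0$,
\[
cn^{1/5}\le E_n\le C_\delta\,n^{1/5+\delta}.
\]
\end{theorem}

\begin{proof}
{\bf Step 1. The upper bound.} We may assume that $\delta<\frac25$ and that $n$ is large. For $\psi\in\Lip$, let $\phi=\frac12(\psi+x)\in\mathcal F$. Then $D(\psi)=2\int\sigma\,\partial_x\phi$. On the connected Lipschitz set $G=([\frac1{24},\frac14]\times[\frac16,\frac56])\setminus R$ we have $\sigma\ge c$. The trace and Poincar\'e inequalities in $G$ give
\[
\int_R\partial_x\phi=\int_{1/3}^{2/3}\big(\phi(\tfrac16,y)-\phi(\tfrac1{12},y)\big)\,dy\le C\|\nabla\phi\|_{L^2(G)}\le CD(\psi)^{1/2}.
\]
Put $h=n^{-2/5}$. Then $h\int_R\partial_x\phi\le D(\psi)+Ch^2$, and therefore
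\[
nD(\psi)+Cn^{1/5}\ge cnh\int_{\{h\le x\le1-h\}}\partial_x\phi+cn\int_{\{1/4\le x\le3/4\}}\partial_x\phi .
\]

We apply Proposition \ref{prop:cone} and its mirror image to both samples. With small constants $c',c''$, we take
\[
\gamma=c'nh\ \text{ on }[h,\tfrac14),\qquad\gamma=c'n\ \text{ on }[\tfrac14,\tfrac34],\qquad\ell=c''h,\qquad\theta\equiv n^{-1/5+\delta/2}.
\]
Then $V\le Cn\log n$, $\gamma\ge c'n^{3/5}$ and $H\le Cn^{q(3/5-\delta/5)}$. For $q\ge3/\delta$, the terms $H/\gamma^{q-1}$ and $n/\gamma_*$ are bounded. The other terms in \eqref{eq:cone} satisfy
\[
nh\ell+h\sqrt{V/\theta}\le Cn^{1/5},\qquad n\ell\theta^2+\frac{V\theta}\gamma\le Cn^{1/5+\delta}.
\]
The upper bound now follows from \eqref{eq:dual}.

{\bf Step 2. The lower bound.} Let $I\times I'\subset\Omega$ be an open square on which $\chi=0$. Choose a smooth nondecreasing function $u_1(x)$ with $u_1'$ supported in $I$, and a smooth function $u_2(y)\ge0$ supported in $I'$. We may arrange that $u_1'u_2\ge1$ on a smaller square $R_0$. Put $A=\sup_Q(u_1u_2')^2$ and, for small $s>0$,
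\[
\psi=-x+s\,u_1u_2+As^2x .
\]
With $e=su_1'u_2+As^2\in[0,1]$, we have
\[
|\nabla\psi|^2=(1-e)^2+s^2(u_1u_2')^2\le1-s\,u_1'u_2 .
\]
So $\psi\in\Lip$, and $|\nabla\psi|^2\le1-s$ on $R_0$. Since $\sigma u_1'u_2=0$, formula \eqref{eq:D} gives $D(\psi)\le Cs^2$.

Cut $R_0$ into $J\asymp s^{-1/2}$ equal horizontal rectangles. Let $\eta_j$ be the affine copy, compactly supported in the $j$-th rectangle, of a fixed nonzero smooth function bounded by $1$. The functions $\phi_j=\varepsilon's\,\eta_j$ satisfy $|\partial_x\phi_j|\le C\varepsilon's$ and $|\partial_y\phi_j|\le C\varepsilon'\sqrt s$. Since $|\partial_y\psi|\le Cs$, a small constant $\varepsilon'$ ensures that $\psi+\sum_j\pm\phi_j\in\Lip$. If $n\sqrt s\ge1$, Lemma \ref{lem:moment} gives $\E|\xi(\phi_j)|\ge cs\,(n\sqrt s)^{1/2}$. By Lemma \ref{lem:perturb},
\[
E_n\ge cs^{3/4}\sqrt n-Cns^2 .
\]
Taking $s$ to be a small multiple of $n^{-2/5}$ proves the lower bound for large $n$. Proposition \ref{prop:one} covers the remaining values.
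\end{proof}

\end{document}
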